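\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}

\title{The Complexity of Stackelberg Equilibria of Repeated Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimal strategy to commit to in a bimatrix game can be found in polynomial time. We show that if the same game is played $T$ times, with $T$ given in unary, then deciding whether the leader can obtain a given payoff is NEXP-complete. If the game is repeated forever with any fixed rational discount factor, the problem is undecidable, and some games have no computable optimal commitment. Correlation restores decidability: a leader who may recommend actions always has an optimal strategy with finite memory.
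\end{abstract}

\section{Introduction}

In a Stackelberg equilibrium one player, the \emph{leader}, binds herself to a strategy, and the other, the \emph{follower}, responds optimally. When the interaction lasts for several rounds, the leader can also commit to rewards and punishments, so her best strategy usually depends on the history of play.

Bo\v{s}ansk\'y, Br\^anzei, Hansen, Miltersen and S{\o}rensen~\cite{BBHMS} studied how to compute such strategies in finite sequential games. For trees with concurrent moves they proved that the problem is NP-hard, and that it becomes a linear program if the leader may commit to correlated strategies. Long interactions, however, are rarely given as trees. They are given by short rules, and the tree is exponentially large or infinite. On graphs,~\cite{BBHMS} treats only memoryless strategies, and it names memory as a direction for further work.

The simplest rule for a long interaction is to repeat one bimatrix game. This involves two players, one state, no chance and no hidden history. We ask:
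\begin{quote}\em
Given a bimatrix game that is played repeatedly, can the leader find her optimal commitment substantially faster than by searching the whole game tree? If the tree is infinite, can she find it at all?
\end{quote}
Both answers are negative.

\subsection{Our Results}

We distinguish the problems by two parameters.
\begin{itemize}
\item \emph{Horizon.} The game is played for $T$ rounds and the payoffs are added, or it is played forever and the payoffs are discounted.
\item \emph{Strategies.} The leader commits to a \emph{behavioral} (B) or a \emph{correlated} (C) strategy. Both may depend on the entire history.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Deciding whether the leader's optimal payoff reaches a given number. New results are marked with *.}\label{tab}
\begin{tabular}{|l||l|c|c|c|}
\hline
 & \textsc{Game} & \textsc{Strategies} & \textsc{Complexity} & \textsc{Source}\\ \hline\hline
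1. & one round & B, C & polynomial & \cite{CS,CK}\\ \hline
2. & tree, concurrent moves & B & NP-hard & \cite{BBHMS}\\ \hline
3.* & $T$ rounds, $T$ in unary & B & NEXP-complete & Theorem~\ref{th:finite}\\ \hline
4.* & DAG, concurrent moves, chance & B & NEXP-complete & Corollary~\ref{cor:dag}\\ \hline
5. & $T$ rounds, $T$ in unary & C & in EXP & LP of \cite{BBHMS}\\ \hline
6.* & discounted repetition & B & undecidable & Theorem~\ref{th:disc}\\ \hline
7.* & discounted repetition & C & decidable & Theorem~\ref{th:corr}\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab} lists the results. First, we determine the complexity of finitely repeated games (row~3). Since $\mathrm{NP}\ne\mathrm{NEXP}$, the lower bound is unconditional. There is no polynomial-time algorithm, and there is no polynomial-time reduction to mixed-integer programming either. The result carries over to the graph model of~\cite{BBHMS} once strategies have memory (row~4).

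Second, the discounted problem is undecidable for every rational discount factor, even when the follower's matrix is fixed (row~6). There is also a single game in which no optimal commitment is computable.

Third, we show that in discounted repeated games some optimal correlated strategy has finite memory, which makes that problem decidable (row~7).

The lower bounds share one construction. The payoff that the leader has promised the follower serves as a register. Its leading digits hold a control state, which the repeated game itself lacks, and its remaining digits hold data. A binding incentive constraint equates a function of the leader's mixed action with the expectation of her next promises. This equation is bilinear, so one round of play can divide two numbers.

\subsection{Related Work}

Conitzer and Sandholm~\cite{CS} solved the one-round problem, and Conitzer and Korzhyk~\cite{CK} its correlated version. Letchford and Conitzer~\cite{LC} began the study of trees. Letchford et al.~\cite{LMCPI} gave hardness results for stochastic games and an approximation algorithm for correlated commitment. Algorithms for history-dependent commitment on graphs appear in~\cite{ABH,GMMR,ZCC}. In particular, Zhang, Cheng and Conitzer~\cite{ZCC} solve the correlated problem on turn-based acyclic games in polynomial time.

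The closest work is that of Collina, Arunachaleswaran and Kearns~\cite{CAK}, whose model is the one in our Theorem~\ref{th:finite}. They approximate the leader's average payoff with an error that vanishes as $T$ grows, and they prove NP-hardness for three players. We know of no earlier hardness result for two. Zuo and Tang~\cite{ZT} solve the undiscounted infinitely repeated problem in polynomial time. For discounted turn-based graphs and pure strategies, Filiot, Gentilini and Raskin~\cite{FGR} relate the exact problem to the target discounted-sum problem and leave its decidability open. It is known that a computable strategy in a repeated game may lack a computable best response (see~\cite{DS}). In those results the opponent runs a program, whereas our input is just two matrices.

We use several existing ideas. Promised payoffs and self-generating sets are due to Abreu, Pearce and Stacchetti~\cite{APS}. Our certificates follow the multiplier method for recursive contracts~\cite{MM}, in which the weight on the constrained party can only rise; see also Ray~\cite{Ray}. Lemma~\ref{lem:circuit} is a bounded-range variant of a theorem of Travers~\cite{Travers} on circuits over sets of integers. Storing counters as prime exponents goes back to Minsky~\cite{Minsky}, and monotone versions of this encoding are used for timed games~\cite{GOV}. Theorem~\ref{th:corr} resembles the finiteness theorem of Abreu and Sannikov~\cite{AS} for equilibria in pure actions.

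\section{Preliminaries}

\begin{definition}[Repeated game]
A repeated game consists of rational matrices $A,B$ of equal size, a horizon $T$ and a factor $\gamma$. It is \emph{finite} if $T<\infty$ and $\gamma=1$. It is \emph{discounted} if $T=\infty$ and $\gamma\in(0,1)$ is rational. In each round $\tau<T$, counted from $0$, the leader picks a row $i_\tau$ and the follower simultaneously picks a column $j_\tau$. Both choices are then revealed. The leader receives $y=\mathbb E\sum_\tau\gamma^\tau A(i_\tau,j_\tau)$ and the follower receives $x=\mathbb E\sum_\tau\gamma^\tau B(i_\tau,j_\tau)$.
\end{definition}

Payoffs are written in binary. A behavioral strategy of the leader maps histories to distributions over rows. A pure strategy of the follower maps histories to columns. As in~\cite{BBHMS,CAK}, ties are resolved in the leader's favor.

\begin{definition}[Stackelberg equilibrium]
A Stackelberg equilibrium maximizes $y$ over all pairs consisting of a behavioral strategy of the leader and a pure best response to it. The maximum is the \emph{Stackelberg value}.
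\end{definition}

\begin{definition}[Correlated commitment]
A correlated strategy draws a row and a column in each round, from a joint distribution that may depend on all past draws and actions. The leader plays the row and recommends the column to the follower before he acts. The strategy is \emph{obedient} if following all recommendations is a best response. The \emph{correlated value} is the maximum of $y$ over obedient strategies.
\end{definition}

\begin{lemma}\label{lem:re}
In discounted games both maxima exist. For either value, the set of instances in which it is smaller than a given rational $v$ is recursively enumerable.
\end{lemma}
\begin{proof}
In both cases the candidates form a countable product of simplices and finite sets, which is compact. Payoffs are continuous, so the best-response condition is closed. It is satisfied by repeating one row and a best reply to it. Hence the maxima exist.

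Let $\delta_k\to0$ be computable bounds on the absolute payoff from round $k$ onward. Consider the statement that some candidate for the first $k$ rounds gives the leader at least $v-\delta_k$, while no deviation gains the follower more than $2\delta_k$ in those rounds. This is a first-order sentence over the reals, so it is decidable. If the value is at least $v$, truncation shows that all these sentences hold. If they all hold, extend their solutions arbitrarily and take a convergent subsequence. The limit satisfies the best-response condition and has $y\ge v$.
\end{proof}

\section{Promise Systems}

Both lower bounds are written in an intermediate model that has states. Lemma~\ref{lem:main} removes the states.

\begin{definition}[Promise system]
A promise system has nodes $0,\dots,\nu-1$. Node $0$ is the \emph{root} and $\top=\nu-1$ is the \emph{sink}. Put $K=16\nu$ and $\eta_*=1/(2000\nu^2)$. Each node has finitely many \emph{rules}, of two kinds.
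\begin{itemize}
\item A \emph{stop rule} is a pair of rationals $\alpha,\beta$. It has one row $i$, with successor $q_i=\top$ and with $\alpha_i=\alpha$, $\beta_i=\theta_i=\beta$. We set $V=0$ for such a rule.
\item A \emph{branching rule} consists of nodes $q_1,q_2$, a rational $\eta\in(0,\eta_*]$, and rational affine functions $\pi,\alpha,\beta,\theta$ of one variable, with $\eta\le\pi\le2\eta$ on $[-1,1]$. It has four rows $1,2,+,-$, with successors $q_1,q_2$ and $q_\pm=\top$. Put $u_1=u_2=0$, $u_\pm=\pm4$, and $\alpha_i=\alpha(u_i)$, $\beta_i=\beta(u_i)$, $\theta_i=\theta(u_i)$. For a distribution $p$ on the rows, let $u=\sum_ip_iu_i$ and
\[
V(p)=\max\{\,|p_1-\pi(u)|,\ |p_2-\eta/K|,\ |u|-1\,\}.
\]
\end{itemize}
The only rule of the sink is the stop rule with $\alpha=\beta=0$. There is at least one branching rule.
\end{definition}

For a branching rule, the distributions with $V(p)=0$ correspond one-to-one to the values $u\in[-1,1]$. Informally, $\alpha$ and $\beta$ are the current payoffs of the leader and the follower, and $\theta$ is what the follower could obtain by deviating. The next definition bounds the leader's payoff plus $t$ times the follower's. The increase $t'-t$ is the multiplier of the follower's constraint.

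\begin{definition}[Certificate]
A certificate consists of a set $\calC$ of pairs $(q,t)$ with $t\in[-1,8]$, a bounded function $h\ge0$ on $\calC$, and rationals $t_0$ and $C\ge0$. The set contains $(0,t_0)$ and all pairs $(\top,t)$, and $h(\top,t)=0$. For each $(q,t)\in\calC$ and each rule $e$ of $q$, the certificate names a number $t'\ge t$ such that $(q_i,t')\in\calC$ for all rows $i$ of $e$, and every distribution $p$ on these rows satisfies
\begin{equation}\label{eq:cert}
\Gamma(p):=h(q,t)-\sum_ip_i\bigl[\alpha_i+t'\beta_i-(t'-t)\theta_i+\gamma h(q_i,t')\bigr]\ \ge\ -C(t'-t)V(p).
\end{equation}
For stop rules $t'=t$. If $t'=t$ for a branching rule, we require $\Gamma(p)>0$ for all $p$.
\end{definition}

\begin{definition}[Witness]
A witness is a possibly infinite tree with vertices labeled $(q,t,e,p,\xi)$, where $(q,t)\in\calC$, $e$ is a rule of $q$, and $V(p)=\Gamma(p)=0$. The top vertex has $(q,t)=(0,t_0)$. If $e$ is a stop rule, the vertex is a leaf and $\xi=\beta$. Otherwise it has two children, with pairs $(q_1,t')$, $(q_2,t')$ and numbers $\xi_1,\xi_2$, and
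\begin{equation}\label{eq:wit}
\xi=\theta(u),\qquad \theta(u)-\beta(u)=\gamma\Bigl(\pi(u)\,\xi_1+\frac\eta K\,\xi_2\Bigr).
\end{equation}
\end{definition}

\begin{example}
Take $\theta(u)=\beta(u)=(3+u)/2$ and $\pi=\eta\theta$. Then~\eqref{eq:wit} says that $\xi\in[1,2]$ and $\xi\xi_1=-\xi_2/K$. The promise $\xi$ made at this vertex is therefore a scaled quotient of the two promises that follow it.
\end{example}

\begin{lemma}\label{lem:main}
Consider a promise system with a certificate. In the finite case, suppose that $T=\nu$ and that only the sink lies on a cycle of successors. From the system, $\gamma$, $C$ and $t_0$, one can compute in polynomial time matrices $A,B$ with the following properties.
\begin{enumerate}
\item The Stackelberg value is at most $h(0,t_0)$, with equality if and only if a witness exists.
\item The rules are among the columns, their rows are among the rows, and $B$ does not depend on $t_0$.
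\item In case of equality, every Stackelberg equilibrium plays a witness. That is, the labels $e,p$ of the vertex with address $i_1\dots i_k\in\{1,2\}^k$, if its node is not the sink, are the column and the row distribution used after rows $i_1,\dots,i_k$ of the successive rules have been drawn.
\end{enumerate}
\end{lemma}

The proof is in the appendix. Its idea is to give each node $q$ a large number $X_q$, and to arrange that the follower accepts a rule of $q$ only when he is promised about $X_q$ or more. Promising more is expensive for the leader. She could try to raise one continuation and lower another, but the probabilities of the rows are of such different sizes that these changes cannot cancel. The current promise thus determines the next node after every row.

\section{Computing Exact Strategies in Finitely Repeated Games}

\begin{theorem}\label{th:finite}
Given $A$, $B$, a horizon $T$ in unary and a rational $v$, it is NEXP-complete to decide whether the Stackelberg value of the finite repeated game is at least $v$.
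\end{theorem}

We reduce from a problem about \emph{set circuits}, whose gates compute finite sets of rationals. A gate is a constant $\{a\}$, a scaling $aS$ with $a\neq0$, a union $S\cup S'$, a sum $S+S'$ or a quotient $S/S'$. Sums and quotients range over all pairs of elements. The circuit is \emph{tame} if each quotient gate has $0\notin S'$ and $S/S'\subseteq[1,2]$.

\begin{lemma}\label{lem:circuit}
Every language in NEXP has a polynomial-time reduction that produces a tame set circuit whose output contains $0$ exactly for the inputs in the language.
\end{lemma}
\begin{proof}
We use the following NEXP-complete tiling problem~\cite{Chlebus,vEB}. The input is $n\ge1$ in unary and a list of tile types, each with a west, east, south and north color in $\{0,\dots,Z-1\}$. Put $m=2^n$. The question is whether the $m\times m$ square can be tiled so that adjacent colors agree and all boundary edges have color $0$.

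For a tile type $\tau$, and for an assignment of types $\tau(a,b)$ to the cells $0\le a,b<m$, define
\[
v_\tau(Y)=\mathrm{west}_\tau-\mathrm{east}_\tau Y^2+\mathrm{south}_\tau Y-\mathrm{north}_\tau Y^{4m+1},
\qquad
P(Y)=\sum_{a,b}Y^{2a+4mb}\,v_{\tau(a,b)}(Y).
\]
Each edge of the grid has its own exponent, which is below $8m^2$. For an interior edge the coefficient is the difference of its two colors. For a boundary edge it is its color, up to sign. So the assignment is a tiling exactly when $P$ is the zero polynomial.

Let $N=64Zm^2$ and $\rho=(N+1)/N$. If a nonzero integer polynomial vanishes at $\rho$, then $N$ divides its leading coefficient. The coefficients of $P$ have absolute value below $Z$. Hence the assignment is a tiling exactly when $P(\rho)=0$. Note also that $1\le\rho^d\le e^{1/8}<8/7$ for $0\le d\le8m^2$.

If $S$, $S'$ and their product $S\cdot S'$ lie in $[1,2]$, a tame circuit computes the product as $(2S)/(\{2\}/S')$. By repeated squaring we obtain the singletons $\{\rho^d\}$ needed below. We then form
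\[
S=\bigcup_\tau\Bigl\{\frac54+\frac{v_\tau(\rho)}{20Z}\Bigr\}\subseteq[1,3/2].
\]
For each of the $2n$ exponents $d=2,4,\dots,m$ and $d=4m,8m,\dots,2m^2$, replace $S$ by $\frac12(S+\{\rho^d\}\cdot S)$. All products stay in $[1,12/7]$. The two copies of $S$ contribute elements independently, so the final set is
\[
\Bigl\{m^{-2}\sum_{a,b}\rho^{2a+4mb}\Bigl(\frac54+\frac{v_{\tau(a,b)}(\rho)}{20Z}\Bigr)\Bigr\},
\]
taken over all assignments. Subtract the singleton obtained by the same steps from $\{5/4\}$. The output is the set of all numbers $P(\rho)/(20Zm^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
\emph{Membership.} Let $\mu=\min_p\max_j\sum_ip_iB(i,j)$. As in~\cite{BBHMS}, we may assume that the leader holds the follower to $\mu$ per round after a deviation. Guess the follower's column $j(s)$ for each sequence $s$ of fewer than $T$ rows. Introduce probabilities $r(s)\ge0$ with $r(\emptyset)=1$ and $r(s)=\sum_ir(si)$. The guess is a best response exactly when, for all $s$ and $j$,
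\[
\sum_{s'\text{ extends or equals }s}\ \sum_i r(s'i)B(i,j(s'))\ \ge\ \sum_i r(si)\bigl(B(i,j)+(T-|s|-1)\mu\bigr).
\]
The leader's payoff is linear in $r$, so it remains to solve a linear program of exponential size.

\emph{Hardness.} Take a circuit from Lemma~\ref{lem:circuit}. Insert a scaling by $K$ before the second input of each sum, and a scaling by $-K$ before the numerator of each quotient. The rules below undo these factors. Put a root above the output. Insert scalings by $1$ so that the gates lie in layers $0,\dots,\Lambda$, with the root in layer $0$ and the inputs of every gate in the next layer. The nodes are these gates, the root and a sink. Their number $\nu$ does not depend on the value of $K$, so we can now set $K=16\nu$.

Quotients are at most $2$ and all other arithmetic gates are linear. We can therefore compute a number $R>0$ of polynomial length that bounds the absolute values at all gates. Let $\eta=\eta_*$. A node $q$ in layer $\ell$ gets $t=\ell/\Lambda$, and its branching rules get $t'=t+1/\Lambda$. A constant $\{a\}$ gets the stop rule $\beta=a$, $\alpha=-ta$. The other rules are as follows.
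\[
\begin{array}{l|ccccc}
\text{node}&q_1&q_2&\theta(u)&\pi(u)&\theta(u)-\beta(u)\\\hline
aS&S&\top&Ru&\eta&\eta\theta(u)/a\\
S+S'&S&KS'&Ru&\eta&\eta\theta(u)\\
S/S'&S'&-KS&(3+u)/2&\eta\theta(u)&0\\
\text{root}&\text{output}&\top&0&\eta&0
\end{array}
\]
A union gets two rules of the first type with $a=1$, one for each input. In all branching rules we set $\alpha=(t'-t)\theta-t'\beta$.

With $h=0$ we have $\Gamma=0$ for all rules and all $p$. The pairs $(q,t)$ above, with those of the sink, thus form a certificate with $t_0=C=0$. By~\eqref{eq:wit} and induction on the layers, the numbers $\xi$ that can label the top of a subtree at a gate are exactly the elements of that gate's set. The rule of the root requires $\xi_1=0$. So a witness exists if and only if the output contains $0$. By Lemma~\ref{lem:main}, this holds if and only if the game with $T=\nu$ has Stackelberg value at least $0$.
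\end{proof}

The games of~\cite{BBHMS} pay only at terminal states. The theorem transfers to that model.

\begin{corollary}\label{cor:dag}
For two-player concurrent-move games on DAGs with chance nodes and history-dependent behavioral strategies, deciding whether the Stackelberg value is at least $v$ is NEXP-complete.
\end{corollary}
\begin{proof}
Use one concurrent state for each round. After the actions $(i,j)$ in round $\tau$, chance ends the game with probability $1/(T-\tau)$ and pays $TA(i,j)$ and $TB(i,j)$. Each round is the last with probability $1/T$, so every strategy pair has the same payoffs as in the repeated game. For membership, unfold the DAG into a tree, guess the follower's pure strategy, and solve the linear program of~\cite[Theorem~5]{BBHMS} with the recommendations restricted to the guess.
\end{proof}

\section{Computing Exact Strategies in Discounted Games}

\begin{theorem}\label{th:disc}
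For every rational $\gamma\in(0,1)$, deciding whether the Stackelberg value of a discounted repeated game is at least $v$ is $\Pi^0_1$-complete, and hence undecidable. This holds even for one fixed matrix $B$ that depends only on $\gamma$.
\end{theorem}

The number $t$ cannot decrease along a witness, so an infinite computation has to be encoded in a monotone sequence. We let $t$ approach $0$ from below. Each step also starts a side branch that reflects $t$ to $-t$ and checks the step while $t$ rises to $1$.

\begin{proof}
Membership is Lemma~\ref{lem:re}. For hardness, fix a two-counter machine for which it is $\Pi^0_1$-complete to decide whether the run from counter values $(n,0)$ is infinite~\cite{Minsky}. Each transition increments a counter, decrements a positive counter, or checks that a counter is zero. The construction applies to nondeterministic machines as well.

\emph{Encoding.} Let $a=2^r$, $b=3^r$, $d=5^r$, for a positive integer $r$ chosen below. Any number $N=a^{n_1}b^{n_2}d^{n_3}$ with $n_1,n_2,n_3\ge0$ represents the counter values $(n_1,n_2)$. Give each transition a factor $f>1$ and a set $E$:
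\[
\begin{array}{c|cccccc}
&\text{inc}_1&\text{inc}_2&\text{dec}_1&\text{dec}_2&\text{zero}_1&\text{zero}_2\\\hline
f&a&b&d/a&d/b&d&d\\
E&\{a,b,d\}&\{a,b,d\}&\{a,b,d\}&\{a,b,d\}&\{b,d\}&\{a,d\}
\end{array}
\]
Write $\langle E\rangle$ for the set of finite products of elements of $E$, including $1$. A transition is enabled at $N$ exactly when $fN\in\langle E\rangle$, and then $fN$ represents the new counter values.

\emph{The system.} The nodes are the control states, with the initial state as root, nodes $\mathrm{mirror}_E$ and $\mathrm{test}_E$ for the three sets $E$, and the sink. These four kinds of nodes get weights $k_q=1,H,H^2,0$, respectively. The branching rules, each with a factor $c$, are:
\begin{itemize}
\item at a control state, for each transition to a state $q'$: $c=1/f$, $q_1=q'$, $q_2=\mathrm{mirror}_E$;
\item at $\mathrm{mirror}_E$: $c=-1$, $q_1=q_2=\mathrm{test}_E$;
\item at $\mathrm{test}_E$, for each $c\in E$: $q_1=q_2=\mathrm{test}_E$.
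\end{itemize}
For such a rule at $q$, define $\eta$ by
\begin{equation}\label{eq:eta}
k_q=\gamma c^2\eta\,(k_{q_1}+k_{q_2}/K),
\end{equation}
and put $\pi=\eta$, $\alpha=0$, $\theta(u)=2k_qu/\max(1,c)$ and $\beta=(1-1/c)\theta$. In the three cases, $\eta$ is at most $Kd^2/(\gamma H)$, $1/(\gamma H)$ and $1/(\gamma a^2)$. Choosing first $r$ and then $H\ge1$ large makes all of these at most $\eta_*$. Each test node also has the stop rule $\alpha=-k_q$, $\beta=2k_q$.

\emph{The certificate.} Allow $t\in[-1,0)$ at control and mirror nodes, and $t\in(0,8]$ at test nodes. Put $h(q,t)=k_qt^2$, $t_0=-a^{-n}$ and $C=32H^2$. A stop rule has $\Gamma=k_q(t-1)^2\ge0$.

For a branching rule with $ct\le8$, take $t'=ct>t$. Then $t'\beta_i=(t'-t)\theta_i$, and~\eqref{eq:eta} gives
\[
\Gamma(p)=\gamma t'^2\bigl((\eta-p_1)k_{q_1}+(\eta/K-p_2)k_{q_2}\bigr)\ge-2H^2t'^2V(p).
\]
Every factor satisfies $|c|\le2|c-1|$, so $t'^2\le8|t'|\le16(t'-t)$. This proves~\eqref{eq:cert}. Moreover, $\Gamma(p)=0$ whenever $V(p)=0$.

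If $ct>8$, then $q$ is a test node, and we take $t'=t$. The bracket in~\eqref{eq:cert} is $\gamma k_qt^2$ for rows $1,2$ and at most $8k_qt/c$ for rows $\pm$. Both are smaller than $k_qt^2$, so $\Gamma(p)>0$.

\emph{From witnesses to runs.} Consider a vertex $(\mathrm{test}_E,t)$ of a witness. If it uses the stop rule, then $t=1$. Otherwise its children have $t'=ct\le8$ for some $c\in E$. The second case cannot recur forever, so $1/t\in\langle E\rangle$.

Now follow first children from the top. Control nodes have no stop rules, so this path is infinite. If a vertex on it has $t=-1/N$ and uses a transition with data $(f,E)$, its children have $t'=-1/(fN)$. Its second child leads to $(\mathrm{test}_E,1/(fN))$, and so $fN\in\langle E\rangle$. By induction, the path is an infinite run of the machine.

\emph{From runs to witnesses.} Given an infinite run, use its transitions at the control vertices. At $(\mathrm{test}_E,1/N)$ with $N\in\langle E\rangle$, stop if $N=1$, and otherwise use some $c\in E$ with $N/c\in\langle E\rangle$. Label every vertex with $\xi=2k_qt$. At branching vertices take $u=t\max(1,c)\in[-1,1]$. Then $\theta(u)=\xi$, and both sides of the second equation in~\eqref{eq:wit} equal $2k_qt/c$ by~\eqref{eq:eta}.

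By Lemma~\ref{lem:main}, the Stackelberg value is at least $a^{-2n}$ exactly when there is an infinite run. The input $n$ enters only through $t_0$, so $B$ is fixed.
\end{proof}

Call a strategy \emph{computable} if an algorithm approximates its probabilities at any given history to any given precision.

\begin{corollary}
For every rational $\gamma\in(0,1)$ there is a discounted repeated game in which the leader's strategy is uncomputable in every Stackelberg equilibrium.
\end{corollary}
\begin{proof}
Let a nondeterministic two-counter machine guess bits $b_0,b_1,\dots$. After guessing $b_k$, it simulates Turing machines $0,\dots,k$ for $k$ steps on empty input, and it blocks if some machine $j$ outputs $b_j$. An infinite run exists. By the recursion theorem, no infinite run is computable.

Apply the construction to this machine. By Lemma~\ref{lem:main}, every equilibrium plays a witness. Along the path of first children, the leader's distribution is supported on the rows of a single rule $e$, which can be identified from approximate probabilities. The next history on the path is obtained by appending row $1$ of $e$ and column $e$. A computable strategy would therefore give a computable infinite run.
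\end{proof}

\section{Computing Correlated Strategies}

A correlated strategy has \emph{finite memory} if it is implemented by a finite automaton with randomized outputs and transitions.

\begin{theorem}\label{th:corr}
Every discounted repeated game has an optimal correlated strategy with finite memory. It is decidable whether the correlated value is at least a given rational $v$.
\end{theorem}
\begin{proof}
Let $F$ be the set of payoff pairs $w=(x,y)$ of obedient strategies. It is compact, by the argument of Lemma~\ref{lem:re}. It is convex, because the leader can toss an initial coin. Write $A(p,j)$ and $B(p,j)$ for the expected entries under a row distribution $p$, and let $\mu=\min_p\max_jB(p,j)$. For each column $j$, let $P_j$ be the polyhedron of pairs $(w,w')$ such that, for some $p$,
\[
w=\bigl(B(p,j),A(p,j)\bigr)+\gamma w',\qquad x\ge\max_{j'}B(p,j')+\frac{\gamma\mu}{1-\gamma}.
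\]
Call a bounded set $Q$ \emph{self-generating} if for each $w\in Q$ there are $j$ and $w'\in\operatorname{conv}Q$ with $(w,w')\in P_j$. We need three facts in the style of~\cite{APS}.
\begin{enumerate}
\item[(a)] If $(w,w')\in P_j$ and $w'\in F$, then $w\in F$. The leader recommends $j$, plays $p$ and continues with $w'$. She answers a deviation with minmax play.
\item[(b)] If $w$ is an extreme point of $F$, then $(w,w')\in P_j$ for some $j$ and $w'\in F$. Indeed, condition on the first recommendation $j$ and average the continuation payoffs. This gives a pair in $P_j$, since the follower can secure $\mu$ per round. The conditional payoffs lie in $F$ by (a) and average to $w$, so they equal $w$.
\item[(c)] A self-generating set $Q$ lies in $F$. The leader keeps a point of $Q$ in memory, acts as in (a), and draws the next point with mean $w'$. The follower obeys even if he is told the current point. If $Q$ is finite, this strategy has finite memory.
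\end{enumerate}

Call a point \emph{good} if it lies in the convex hull of a finite self-generating set. The good points form a convex set. The upper boundary of $F$ is the graph of a continuous concave function. Call the extreme points of $F$ on this graph \emph{corners}; they form a closed set. We show that all corners are good.

Let $w$ be a corner and let $w'=(x',y')$ be as in (b). Then $w'$ is on the graph, since otherwise we could raise $y'$ and thus $y$. Also $x'\ge x$. If not, replacing the continuation $w'$ by $w$ raises the follower's payoff, so $w''=w+\gamma(w-w')\in F$ by (a). Then $w$ lies strictly between $w'$ and $w''$, which is impossible.

Suppose some corner is not good. Let $x^*$ be the supremum of the first coordinates of such corners, and let $w^*$ be the corner above $x^*$. The continuation of $w^*$ is a convex combination of $w^*$ and corners to its right, which are good. Adding $w^*$ to a finite self-generating set for those corners shows that $w^*$ is good. So the graph is good from $x^*$ onward, and there are corners $w_n\to w^*$ that are not good. Their continuations $w_n'$ are not good either, so $x_n\le x_n'<x^*$.

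Let $\mathbf d$ be the unit vector of the left half-tangent to the graph at $w^*$. The directions of both $w_n-w^*$ and $w_n'-w^*$ converge to $\mathbf d$. The graph is monotone just left of $x^*$, so eventually $\|w_n'-w^*\|\le\|w_n-w^*\|$. Pass to a subsequence on which the column $j$ is constant and the ratio of these norms tends to some $c\in[0,1]$. Near $(w^*,w^*)$, the polyhedron $P_j$ coincides with a closed cone at that point. Hence
\[
(w^*+s\mathbf d,\ w^*+cs\mathbf d)\in P_j\qquad\text{for all small }s\ge0.
\]
A short segment from $w^*$ in direction $\mathbf d$ is therefore self-generating, and it lies in $F$. If $\mathbf d$ is vertical, it points upward by concavity, and the segment would lie above the graph. Otherwise the tangent segment must coincide with the graph, and the $w_n$ are eventually not corners. Both cases are contradictory.

The leader's payoff is maximized at a corner, and hence at a point of a finite self-generating set. This proves the first statement. For each $k$, the existence of a self-generating set of $k$ points, one of them with $y\ge v$, is a first-order sentence over the reals. The instances with value at least $v$ are thus recursively enumerable. By Lemma~\ref{lem:re}, so are the others.
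\end{proof}

\section{Discussion}

For exact commitment, a repeated bimatrix game is as hard as an arbitrary concurrent-move game on a DAG. With an infinite horizon, the ability to recommend actions decides whether the problem can be solved at all.

Our lower bounds concern exact values, with ties resolved for the leader. The finite construction uses payoffs of exponential size, and we claim no gap between its two cases. The bounds are therefore consistent with the approximation algorithms of~\cite{CAK}.

Three questions remain. If $T$ is given in binary, the problem is NEXP-hard and lies in nondeterministic doubly exponential time, and its exact class is open. The procedure of Theorem~\ref{th:corr} has no stated time bound. Finally, our constructions rely on simultaneous moves, so they do not settle behavioral commitment in discounted turn-based games.

\begin{thebibliography}{99}\small
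\bibitem{APS} D.~Abreu, D.~Pearce, and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica}, 58, 1990.
\bibitem{AS} D.~Abreu and Y.~Sannikov. An algorithm for two-player repeated games with perfect monitoring. \emph{Theoretical Economics}, 9, 2014.
\bibitem{ABH} A.~Aradhye, B.~Bo\v{s}ansk\'y, and M.~Hlav\'a\v{c}ek. Computing Stackelberg equilibrium with memory in sequential games. arXiv:2111.02111.
\bibitem{BBHMS} B.~Bo\v{s}ansk\'y, S.~Br\^anzei, K.~A. Hansen, P.~B. Miltersen, and T.~B. S{\o}rensen. Computation of Stackelberg equilibria of finite sequential games. arXiv:1507.07677.
\bibitem{Chlebus} B.~S. Chlebus. Domino-tiling games. \emph{J. Comput. Syst. Sci.}, 32, 1986.
\bibitem{CAK} N.~Collina, E.~R. Arunachaleswaran, and M.~Kearns. Efficient Stackelberg strategies for finitely repeated games. arXiv:2207.04192.
\bibitem{CK} V.~Conitzer and D.~Korzhyk. Commitment to correlated strategies. In \emph{AAAI}, 2011.
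\bibitem{CS} V.~Conitzer and T.~Sandholm. Computing the optimal strategy to commit to. In \emph{EC}, 2006.
\bibitem{DS} J.~Dargaj and J.~G. Simonsen. A complete characterization of infinitely repeated two-player games having computable strategies with no computable best response under limit-of-means payoff. arXiv:2005.13921.
\bibitem{vEB} P.~van Emde Boas. The convenience of tilings. In \emph{Complexity, Logic, and Recursion Theory}. Marcel Dekker, 1997.
\bibitem{FGR} E.~Filiot, R.~Gentilini, and J.-F. Raskin. The adversarial Stackelberg value in quantitative games. arXiv:2004.12918.
\bibitem{GMMR} J.~Gan, R.~Majumdar, D.~Mandal, and G.~Radanovic. Stochastic principal-agent problems: efficient computation and learning. arXiv:2306.03832.
\bibitem{GOV} Q.~Guilmant, J.~Ouaknine, and I.~Vialard. The value problem for weighted timed games with two clocks is undecidable. Preprint, 2025.
\bibitem{LC} J.~Letchford and V.~Conitzer. Computing optimal strategies to commit to in extensive-form games. In \emph{EC}, 2010.
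\bibitem{LMCPI} J.~Letchford, L.~MacDermed, V.~Conitzer, R.~Parr, and C.~L. Isbell. Computing optimal strategies to commit to in stochastic games. In \emph{AAAI}, 2012.
\bibitem{MM} A.~Marcet and R.~Marimon. Recursive contracts. \emph{Econometrica}, 87, 2019.
\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Ray} D.~Ray. The time structure of self-enforcing agreements. \emph{Econometrica}, 70, 2002.
\bibitem{Travers} S.~Travers. The complexity of membership problems for circuits over sets of integers. \emph{Theor. Comput. Sci.}, 369, 2006.
\bibitem{ZCC} H.~Zhang, Y.~Cheng, and V.~Conitzer. Efficiently solving turn-taking stochastic games with extensive-form correlation. arXiv:2412.16934.
\bibitem{ZT} S.~Zuo and P.~Tang. Optimal machine strategies to commit to in two-person repeated games. In \emph{AAAI}, 2015.
\end{thebibliography}

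\section{Appendix: From Promise Systems to Repeated Games}

This appendix proves Lemma~\ref{lem:main}, for the finite and the discounted case together. References to the \emph{final round} apply only to the finite case.

\subsection{The Game}

Let $\Theta=\sum_{\tau<T}\gamma^\tau$. Let $w\ge1$ bound $|\alpha_i|+9|\beta_i|$ and $|\theta_i|$ for all rows of all rules. Let $\eta_0$ be the least value of $\eta/K$ over the branching rules. Define
\[
W=\Theta w,\qquad G=\frac{48W}{\gamma\eta_0},\qquad M=C+\frac{8\Theta\nu G}{\eta_0},\qquad X_q=7M+qG.
\]
For each rule, expand the absolute values in $V$ to write $V(p)=\max_{1\le k\le6}\sum_ip_i\ell_{ki}$, with $|\ell_{ki}|\le5$. For stop rules $\ell_{ki}=0$.

The rows of the game are the rows of all rules, taken disjointly, and two rows \emph{punish} and \emph{pay}. The columns are the rules, six \emph{audit} columns, and a column \emph{cash}. If $e$ is a rule of $q$ and $i$ is one of its rows, written $i\in e$, the entry $(i,e)$ is called \emph{legal} and
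\[
B(i,e)=X_q-\gamma X_{q_i}+\beta_i,\qquad B(i,\mathrm{audit}_k)=X_q+\theta_i+M\ell_{ki}\ge M.
\]
Put $B(\mathrm{pay},\mathrm{cash})=X_\top$. All other entries of $B$ are $0$. Thus the leader can hold the follower to $0$ by punishing, and the follower can secure $0$ by auditing.

Let $U=X_\top+\Theta\max B$ and $L=22U^3/(\gamma\eta_0)$. Define a matrix $\Omega$ that equals $\alpha_i+9\beta_i$ on legal entries, $-L$ on $(\mathrm{pay},\mathrm{cash})$, and $-2L$ elsewhere. Let $\omega$ denote the expected discounted sum of $\Omega$, plus $L$ in the finite case. Set $A=\Omega+(t_0-9)B+\text{const}$, with the constant chosen so that the leader's payoff is
\begin{equation}\label{eq:y}
y=\omega+(t_0-9)(x-X_0).
\end{equation}
All numbers have polynomial length, and part~2 of the lemma holds.

\subsection{A Witness Attains the Bound}

Let the players follow a witness. At a vertex $(q,t,e,p,\xi)$ the leader plays $p$ and the follower plays $e$. After row $1$ or $2$ they move to the corresponding child. After any row with successor $\top$ they repeat the rule of the sink, except that they play $(\mathrm{pay},\mathrm{cash})$ in the final round. Since $T=\nu$ in the finite case, they reach the sink in time. After any deviation the leader punishes forever.

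We claim that the continuation values at a vertex are $x=X_q+\xi$ and $\omega=h(q,t)+(9-t)\xi$, with $\xi=0$ at the sink. These numbers are bounded and are correct in the final round, so it suffices to check the one-round recursions. For $x$, the recursion is $\xi=\sum_ip_i(\beta_i+\gamma\xi_i)$, which holds in a witness. For $\omega$, we use $\Gamma(p)=0$ and $\sum_ip_i\theta_i=\xi$:
\[
\sum_ip_i\bigl[\alpha_i+9\beta_i+\gamma h(q_i,t')+\gamma(9-t')\xi_i\bigr]=h(q,t)+(t'-t)\xi+(9-t')\xi.
\]

A deviation to an audit column earns the follower at most $X_q+\xi+MV(p)=x$ from then on. Any other deviation earns $0\le x$. So the follower is playing a best response, and $y=h(0,t_0)$ by~\eqref{eq:y}.

\subsection{Promises Determine Nodes}

Now fix any strategy of the leader and any pure best response. A \emph{situation} is a history of positive probability at which a round remains to be played. The follower's continuation is optimal at every situation.

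In the final round no legal entry is played with positive probability. Indeed, for $\gamma=1$ the legal entries of $B$ are at most $\nu G+w<M$. An audit column is then strictly better than a rule $e$ on the rows of $e$, and at least as good on all other rows.

A \emph{fault} is an entry that is not legal in a non-final round, or an entry other than $(\mathrm{pay},\mathrm{cash})$ in the final round. At a situation, let $x$ and $\omega$ be the continuation values, discounted from that round, with $\omega$ again including the term $L$ in the finite case. Let $\iota$ be the expected discounted number of faults from that round on. Summing over the rounds gives
\begin{equation}\label{eq:crude}
0\le x\le U,\qquad \omega\le W-L\iota,\qquad x\le X_0+\Theta\nu G+W+U\iota.
\end{equation}
In the final round, $\omega=-L\iota$ and $|x-X_\top|\le U\iota$.

A final situation \emph{has node} $\top$. A non-final situation has node $q$ if the follower's column is a rule $e$ of $q$. In that case, let $p$ be the leader's distribution and let $\eps$ be its mass outside $e$. Let $x_i,\omega_i,\iota_i$ refer to the situation after row $i$. Then $\iota=\eps+\gamma\sum_ip_i\iota_i$, and
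\begin{equation}\label{eq:rec}
x-X_q=\sum_{i\in e}p_i\bigl(\beta_i+\gamma(x_i-X_{q_i})\bigr)+\sum_{i\notin e}p_i(\gamma x_i-X_q).
\end{equation}
The last sum has absolute value at most $U\eps$. If $\eps<1$, let $\bar p$ be $p$ conditioned on the rows of $e$. The follower does not gain by auditing, so
\begin{equation}\label{eq:ic}
x-X_q\ \ge\ \sum_{i\in e}p_i\theta_i+(1-\eps)MV(\bar p)-U\eps.
\end{equation}

We use the following \emph{unrolling principle} twice. Let $g$ be a bounded function on situations and let $c\ge0$. Suppose $g\le c+\gamma\max(0,g')$ everywhere, where $g'$ is the largest value of $g$ at an immediate successor, or $0$ if there is none. Then $g\le c\Theta$, by iterating the inequality.

\begin{claim}\label{cl:pin}
A non-final situation with $\iota\le1/U$ has a node $q$, and it satisfies $\eps\le1/10$ and $x\ge X_q-2W$. If its rule is branching, then
\[
\eta/2\le p_1\le3\eta,\qquad \eta/(2K)\le p_2\le2\eta/K,\qquad p_\pm\ge1/4.
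\]
In particular, $p_1+p_2\le4\eta_*$ and $4\nu\le p_1/p_2\le96\nu$.
\end{claim}
\begin{proof}
If the column were not a rule, we would have $\iota\ge1$. Next, $\eps\le1/U\le1/10$, and~\eqref{eq:ic} gives $x-X_q\ge-w-1\ge-2W$. Combining~\eqref{eq:crude} and~\eqref{eq:ic} gives $(1-\eps)MV(\bar p)\le\Theta\nu G+4W$. Hence $V:=V(\bar p)\le\eta_0/4$.

For a branching rule, it follows that $|u|\le1+V$, that $\eta-2V\le\bar p_1\le2\eta+2V$, and that $|\bar p_2-\eta/K|\le V$. Also $\bar p_\pm=(1-\bar p_1-\bar p_2)/2\pm u/8\ge1/3$. Multiplying by $1-\eps$ gives the stated bounds.
\end{proof}

Put $\kappa=5\eta_*\nu=1/(400\nu)$. Note that $2W/G\le\eta_0/24\le\kappa$.

\begin{claim}\label{cl:cluster}
A situation with $\iota\le U^{-2}$ has a node $q$, and it satisfies $-2W\le x-X_q\le\kappa G$ and $x\le X_\top+2W$.
\end{claim}
\begin{proof}
We first show that $g=x-X_\top-U^2\iota$ is at most $W$ at every situation. In the final round, and whenever $\iota>1/U$, we have $g\le0$. Otherwise Claim~\ref{cl:pin} applies, and
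\[
g\le\sum_{i\in e}p_i\bigl[(X_q-X_\top)+\gamma(X_\top-X_{q_i})+\beta_i\bigr]+\gamma\sum_ip_ig_i.
\]
For a stop rule the first sum is at most $w$. For a branching rule we have $q\ne\top$, so it is at most $-0.9G+4\eta_*\nu G+w\le w$. Unrolling gives $g\le W$.

Now let $\iota\le U^{-2}$. Then $x\le X_\top+2W$. In the final round the other bounds follow from $|x-X_\top|\le U\iota$. In other rounds, the lower bound is in Claim~\ref{cl:pin}. For the upper bound, substitute $x_i\le X_\top+W+U^2\iota_i$ in~\eqref{eq:rec}:
\[
x-X_q\le w+4\eta_*\nu G+W+U^2\iota\le3W+4\eta_*\nu G\le\kappa G.\qedhere
\]
\end{proof}

For $(q,t)\in\calC$, define the \emph{deficit} of a situation as
\[
D(q,t)=h(q,t)-\omega+(9-t)(x-X_q).
\]
By~\eqref{eq:y}, the leader's payoff is $h(0,t_0)-D(0,t_0)$, evaluated at the empty history.

\begin{claim}\label{cl:decode}
If $D(q,t)\le0$, then $\iota\le\gamma\eta_0/(2U^2)$ and $x\le X_q+W$. If in addition the situation is non-final and has node $q$, then each row $i$ of its rule has $p_i>0$ and leads to a situation with node $q_i$.
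\end{claim}
\begin{proof}
Since $h\ge0$, we have $W-L\iota\ge\omega\ge(9-t)(x-X_q)$. As $1\le9-t\le10$, this gives $\iota\le11U/L$ and $x-X_q\le W$, which is the first statement.

For the second, Claim~\ref{cl:pin} gives $p_i\ge\eta_0/2$ for all $i\in e$. Hence $\iota_i\le\iota/(\gamma p_i)\le U^{-2}$, and Claim~\ref{cl:cluster} applies after row $i$. Write the node there as $q_i+n_i$ with $n_i\in\mathbb Z$, and put $z_i=(x_i-X_{q_i})/G$. Then $|z_i-n_i|\le\kappa$ and $|z_i|\le\nu$. Since $|x-X_q|\le2W$, equation~\eqref{eq:rec} gives
\begin{equation}\label{eq:small}
\Bigl|\sum_{i\in e}p_iz_i\Bigr|\le\frac{4W}{\gamma G}=\frac{\eta_0}{12}.
\end{equation}
We must show that every $n_i$ is $0$.

Call the rows $\pm$, or the single row of a stop rule, \emph{heavy}. A heavy row has $q_i=\top$, $p_i\ge1/4$ and $z_i\le2W/G\le\eta_0/24$. If a heavy row had $n_i\ne0$, then $z_i\le-1/2$. The sum in~\eqref{eq:small} would then be at most $-1/8+\eta_0/24+4\eta_*\nu<-\eta_0/12$. So heavy rows have $n_i=0$, and $|z_i|\le\eta_0/24$ by Claim~\ref{cl:cluster}.

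For a branching rule we now have $|p_1z_1+p_2z_2|\le\eta_0/8\le p_2/4$, that is,
\[
\bigl|(p_1/p_2)z_1+z_2\bigr|\le1/4.
\]
If $n_1\ne0$, the first term has absolute value at least $2\nu$ and the second at most $\nu$, which is impossible. So $n_1=0$. Then $|z_2|\le1/4+96\nu\kappa<1/2$, and so $n_2=0$.
\end{proof}

\subsection{The Upper Bound and the Case of Equality}

Consider a non-final situation with node $q$ and $D(q,t)\le0$. Let $t'$ be the number that the certificate names for its rule $e$. For $i\in e$, let $D_i$ be the deficit $D(q_i,t')$ after row $i$. We have
\[
D(q,t)=h(q,t)+\bigl[-\omega+(9-t')(x-X_q)\bigr]+(t'-t)(x-X_q).
\]
By~\eqref{eq:crude}, \eqref{eq:rec} and the recursion for $\omega$, the bracket is at least
\[
\sum_{i\in e}p_i\bigl[-\alpha_i-t'\beta_i-\gamma h(q_i,t')+\gamma D_i\bigr]+\eps(L-W-10U).
\]
Bound $(t'-t)(x-X_q)$ from below using~\eqref{eq:ic}. Since $0\le t'-t\le9$, $h\ge0$ and $L-W-19U\ge1$, we obtain
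\begin{equation}\label{eq:step}
D(q,t)\ \ge\ (1-\eps)\bigl[\Gamma(\bar p)+(t'-t)MV(\bar p)\bigr]+\eps+\gamma\sum_{i\in e}p_iD_i.
\end{equation}
The bracket in~\eqref{eq:step} is nonnegative by~\eqref{eq:cert}, because $M>C$. By Claim~\ref{cl:decode}, each $D_i$ is a deficit of a situation at its own node. In the final round, $D(\top,t)\ge(L-10U)\iota\ge0$.

At a situation with node $q$, let $g$ be the supremum of $\max(0,-D(q,t))$ over $(q,t)\in\calC$. Let $g=0$ if there is no node or no such pair. The unrolling principle with $c=0$ gives $g=0$. Thus \emph{every situation with node $q$ has $D(q,t)\ge0$ for all $(q,t)\in\calC$.}

Suppose now that $y\ge h(0,t_0)$, so that $D(0,t_0)\le0$ at the empty history. By Claims~\ref{cl:decode} and~\ref{cl:cluster}, this situation has a node $q$ with $X_q-2W\le x\le X_0+W$. Since $G>3W$, the node is $0$. Hence $D(0,t_0)=0$ and $y=h(0,t_0)$, which proves the upper bound.

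It remains to extract a witness. If a non-final situation with node $q$ has $D(q,t)=0$, all terms on the right of~\eqref{eq:step} vanish. So $\eps=0$ and all $D_i=0$. Since $M>C$, also $(t'-t)V(p)=0$ and $\Gamma(p)=0$. Put $\xi=x-X_q$.
\begin{itemize}
\item At the sink, these conclusions repeat in every later round, and a final situation with deficit $0$ has $\iota=0$. So $\xi=0$.
\item At any other stop rule, \eqref{eq:rec} then gives $\xi=\beta$.
\item At a branching rule, $\Gamma(p)=0$ forces $t'>t$, and so $V(p)=0$. Inequality~\eqref{eq:ic} was used with the positive factor $t'-t$, so it is tight, which means $\xi=\theta(u)$. Now~\eqref{eq:rec} is the second equation in~\eqref{eq:wit}.
\end{itemize}
Starting at the empty history and following rows $1$ and $2$, with sink situations taken as leaves, we obtain a witness whose labels are those of the actual play. This proves parts~1 and~3 of Lemma~\ref{lem:main}.\hfill$\square$

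\end{document}
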